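\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Orthospectrum zeta functions of convex bodies via Riemann sums}
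\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang, L\'eautaud and Rivi\`ere proved that the Epstein zeta function built from the orthogeodesics between two strictly convex bodies on a flat torus continues meromorphically, and that its residues are given by intrinsic volumes. We give a short proof, valid for all orientations, all twists by closed one-forms and all translation invariant Finsler metrics. After a dilation, the smoothed count of orthogeodesics is a Riemann sum of a test function. The inverse function theorem, Poisson's formula and a Mellin transform then suffice. The same dilation gives the boundary behaviour of the associated Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

Guided by the spectral theory of hyperbolic flows, Dang, L\'eautaud and Rivi\`ere~\cite{DLR} studied the lengths of the geodesics of $\T^d:=\R^d/2\pi\Z^d$, $d\geq2$, that meet two convex bodies orthogonally. Their main theorem continues the zeta function of these lengths to the complex plane. Its proof uses the action of the geodesic flow on anisotropic Sobolev spaces of currents. The purpose of this article is to prove that theorem directly. We work in the general setting of~\cite{DLR}, which we first recall.

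\begin{defi}
A compact convex set $C\subset\R^d$ is called \emph{strictly convex} if it is a point, or if it has nonempty interior and a smooth boundary with positive principal curvatures. For $\theta\in\Sph$, we write $x_C(\theta)$ for the unique point of $C$ at which $x\mapsto\theta\cdot x$ is maximal.
\end{defi}

Fix strictly convex sets $K_1,K_2$ and signs $\sigma_1,\sigma_2\in\{\pm\}$. The sign $\sigma_j$ selects the outward ($+$) or inward ($-$) unit normal of $\partial K_j$, and the selected normal equals $\theta$ at the point
$$p_j(\theta):=x_{K_j}(\sigma_j\theta).$$
Fix also a strictly convex set $K$ with $0$ in its interior, the unit ball of the Finsler metric, and put $\bv:=x_K$. An \emph{orthogeodesic} of length $\ell(\gamma)=t>0$ is an arc
$$\gamma:\tau\in[0,t]\mapsto p_1(\theta)+\tau\bv(\theta)\mod 2\pi\Z^d,\qquad\theta\in\Sph,$$
that ends at $p_2(\theta)$ mod $2\pi\Z^d$. Let $\cP_{K_1,K_2}$ be the set of these arcs. If $K$ is the Euclidean unit ball $B_d$, then $\bv(\theta)=\theta$, and we obtain the geodesic arcs directly orthogonal to the projections of $\partial K_1$ and $\partial K_2$.

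\begin{lemm}\label{l:finite}
There is $T_0>0$ such that the number of $\gamma\in\cP_{K_1,K_2}$ with $T_0<\ell(\gamma)\leq T$ is finite for all $T$, and is $\cO(T^d)$ as $T\to+\infty$.
\end{lemm}

We fix any $T_0$ for which these numbers are finite; two such choices differ by finitely many arcs. The symbol $\sum_\gamma$ will denote the sum over all $\gamma\in\cP_{K_1,K_2}$ with $\ell(\gamma)>T_0$.

\subsection{Epstein zeta functions}
Let $\beta=\beta_0\cdot dx+df$ be a closed real one-form on $\T^d$, with $\beta_0\in\R^d$ and $f\in\cC^\infty(\T^d;\R)$. Its class lies in $H^1(\T^d,\Z)$ exactly when $\beta_0\in\Z^d$. By Lemma~\ref{l:finite}, the series
$$\boxed{\zeta_\beta(s):=\sum_\gamma e^{i\int_\gamma\beta}\,\ell(\gamma)^{-s}}$$
converges absolutely for $\Re(s)>d$. The main theorem is \cite[Th.~1.3]{DLR}, which we state in its Finsler form \cite[Th.~9.3]{DLR}.

\begin{theo}\label{t:main}
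If $\beta_0\in\Z^d$, then $\zeta_\beta$ has a meromorphic continuation to $\C$, whose poles are simple and contained in $\{1,\dots,d\}$. If $\beta_0\notin\Z^d$, then $\zeta_\beta$ extends to an entire function. In both cases, the residue at $s=k\in\{1,\dots,d\}$ is the number $r_k$ given by~\eqref{e:rk} below.
\end{theo}

To interpret the residues, recall that the volume of a Minkowski sum is a polynomial \cite[\S5.1]{Sch}:
\begin{equation}\label{e:minkowski}
\Vol(K_1-K_2+tK)=\sum_{k=0}^dA_kt^k,\qquad t>0.
\end{equation}
For $K=B_d$ this is Steiner's formula. In that case $A_k=\Vol(B_k)V_{d-k}(K_1-K_2)$, where the $V_j$ are the intrinsic volumes. The next statement is \cite[Th.~1.4 and \S10]{DLR}.

\begin{theo}\label{t:residues}
If $\beta=0$ and $(\sigma_1,\sigma_2)=(+,-)$, then $r_k=(2\pi)^{-d}kA_k$ for $1\leq k\leq d$. In particular, for $K=B_d$,
$$\operatorname*{Res}_{s=k}\zeta_0(s)=\frac{k\,\pi^{k/2}}{(2\pi)^d\,\Gamma(\frac k2+1)}\,V_{d-k}(K_1-K_2).$$
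\end{theo}

\subsection{Poincar\'e series}
The method also applies to
$$\boxed{\cZ_\beta(s):=\sum_\gamma e^{i\int_\gamma\beta}\,e^{-s\ell(\gamma)},\qquad\Re(s)>0.}$$
Write $h_C(\eta):=\max_{x\in C}\eta\cdot x$ for the support function of $C$. Put $\lambda_\pm(\eta):=\pm h_K(\pm\eta)$ and
$$\Lambda_\beta:=\{\lambda_\pm(\eta):\ \eta\in\beta_0+\Z^d,\ \eta\neq0\}.$$
This set is locally finite in $\R$ and does not contain $0$. For $K=B_d$, it consists of the square roots, with both signs, of the nonzero eigenvalues of the magnetic Laplacian $-(\partial_x+i\beta_0)^2$. The model singularities are, with principal branches,
$$\mathsf F_\nu(z):=\Gamma(\nu)z^{-\nu}\quad(\nu\neq0,-1,-2,\dots),\qquad \mathsf F_{-n}(z):=\frac{(-1)^{n+1}}{n!}z^n\log z\quad(n=0,1,2,\dots).$$

\begin{theo}\label{t:laplace}
The function $\cZ_\beta(s)-\sum_{k=1}^d(k-1)!\,r_ks^{-k}$ extends smoothly to $\{\Re(s)\geq0\}\setminus i\Lambda_\beta$. For each $\lambda\in\Lambda_\beta$, there are complex numbers $(c_{\lambda,j})_{j\geq0}$ such that, for all integers $n\geq0$ and $N>n+\frac{d+1}2$,
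$$\cZ_\beta(s)-\sum_{j=0}^{N-1}c_{\lambda,j}\,\mathsf F_{\frac{d+1}2-j}(s-i\lambda)$$
extends to a $\cC^n$ function near $i\lambda$ in $\{\Re(s)\geq0\}$.
\end{theo}

This is the expansion of \cite[Th.~1.5 and~9.6]{DLR}. The leading coefficient $c_{\lambda,0}$ is computed in~\eqref{e:leading} and~\eqref{e:c}.

\subsection{Application to summation formulas}
Boundary values of Poincar\'e series are Fourier transforms of counting measures. We normalize the Fourier transform so that $\widehat{\delta_\ell}(\tau)=e^{-i\tau\ell}$.

\begin{coro}\label{c:poisson}
\begin{enumerate}
\item The Fourier transform of $\sum_\gamma e^{i\int_\gamma\beta}\delta_{\ell(\gamma)}$ is smooth outside $\Lambda_\beta\cup\{0\}$. It is also smooth near $0$ if $\beta_0\notin\Z^d$.
\item Let $K=B_d$ and $\beta_0\notin\Z^d$. Let $\sum'_\gamma$ denote the analogue of $\sum_\gamma$ for $\cP_{K_2,K_1}$, where each $K_j$ keeps its sign and $T_0$ is large enough for both families. Set
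$$\mu:=\sum_\gamma\frac{e^{i\int_\gamma\beta}}{\ell(\gamma)^{\frac{d-1}2}}\,\delta_{\ell(\gamma)}+(-i)^{d-1}\sideset{}{'}\sum_\gamma\frac{e^{-i\int_\gamma\beta}}{\ell(\gamma)^{\frac{d-1}2}}\,\delta_{-\ell(\gamma)}.$$
Then $\widehat\mu$ is smooth outside $\Lambda_\beta$. Near $\lambda\in\Lambda_\beta$, and modulo a function lying in $L^p$ for all $p<\infty$,
$$\widehat\mu(\tau)=\begin{cases}2\pi c_{\lambda,0}\,\delta_\lambda&\text{if $d$ is odd or $\lambda>0$},\\[2pt] -2ic_{\lambda,0}\operatorname{p.v.}\frac1{\tau-\lambda}&\text{if $d$ is even and $\lambda<0$}.\end{cases}$$
\end{enumerate}
\end{coro}

The first part is \cite[Th.~1.7]{DLR}. The second is the Guinand--Meyer type formula \cite[Th.~1.8]{DLR}, with a correction in even dimension, where only Dirac masses are listed in that reference. The principal values do occur: for $K_1=K_2=\{0\}$, formulas~\eqref{e:leading} and~\eqref{e:c} give $c_{\lambda,0}\neq0$ for every $\lambda\in\Lambda_\beta$.

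\subsection{Related results}

\subsubsection{Comparison with the earlier proofs}
In~\cite{DLR}, the counting measure is written as a correlation of two currents and expanded in Fourier series. This produces oscillatory integrals over $\Sph$, to be estimated uniformly in time and in frequency. The sphere is cut into polar and equatorial regions depending on the frequency, each region is treated by its own integration by parts, and the estimates are summed in anisotropic spaces. The note~\cite{DLRnote} presents the same strategy. The sequel~\cite{DGLR} builds on it to continue Poincar\'e series across the imaginary axis for analytic bodies. In \cite[\S1.3.2]{DGLR}, a direct use of Poisson summation is considered unpromising for general bodies.

The closest argument to ours is the sketch in \cite[App.~A]{DLR}, for $\beta=0$ and $(\sigma_1,\sigma_2)=(+,-)$. It avoids currents, but relies on the same estimates for oscillatory integrals. We take three ideas from~\cite{DLR}: parametrizing by the normal, identifying orthogeodesics with lattice points, and reading the residues from the zero frequency.

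Our contribution is to localize the length at a scale $1/\eps$ and to dilate by $\eps$ \emph{before} taking Fourier transforms. The bodies $K_1,K_2$ then cause only a perturbation of size $\eps$ of polar coordinates. The integrations in time and over the sphere merge into a single Fourier transform on $\R^d$, applied to a bounded family of test functions. The rapid decay of this transform replaces all the estimates just described. We do not reprove the statements on operators in \cite[\S2]{DLR}, which are not needed here.

\subsubsection{Comparison with classical lattice sums}
Poisson summation followed by a Mellin transform is the method of Riemann and of Epstein~\cite{Eps}. The use of a general test function in place of the Gaussian goes back to M\"untz; see \cite[\S2.11]{Tit}. When $K_1=K_2=\{0\}$, the length is a homogeneous function of the lattice point and the continuation is known independently of~\cite{DLR}; see for instance \cite[\S1.4]{Nor}. Lattice sums of polyhomogeneous symbols are continued in~\cite{GSW,Pay} by the Euler--Maclaurin formula. To apply that theory here, one would have to show that the length is such a symbol, and then exclude poles at the nonpositive integers. Neither step arises below.

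\subsection{Organization of the article}
Section~\ref{s:background} describes orthogeodesics as lattice points and introduces the dilation. Section~\ref{s:count} computes the smoothed counting function. Theorems~\ref{t:main} and~\ref{t:residues} follow in Sections~\ref{s:mellin} and~\ref{s:residues}. Section~\ref{s:laplace}, on which nothing earlier depends, treats Poincar\'e series and summation formulas.

\section{Background on convex geometry}\label{s:background}

\subsection{Orthogeodesics as lattice points}
If $C$ is strictly convex and not a point, then $x_C:\Sph\to\partial C$ is the inverse of the Gauss map. It is a diffeomorphism, and $Dx_C(\theta)$ is a positive definite symmetric endomorphism of $\theta^\perp$ \cite[\S2.5]{Sch}. If $C$ is a point, then $x_C$ is constant. Set
$$w:=p_1-p_2,\qquad\Phi(t,\theta):=t\bv(\theta)+w(\theta).$$
Since $\bv$ is injective, orthogeodesics correspond bijectively to the pairs $(t,\theta)$ with $t>0$ and $m:=\Phi(t,\theta)\in2\pi\Z^d$. Such an arc lifts to the segment from $p_1(\theta)$ to $p_2(\theta)+m$. Hence
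\begin{equation}\label{e:weight}
e^{i\int_\gamma\beta}=e^{i\beta_0\cdot m}a(\theta),\qquad a:=e^{i(f\circ p_2-f\circ p_1-\beta_0\cdot w)}\in\cC^\infty(\Sph).
\end{equation}
The differential of $\Phi$ sends $\partial_t$ to $\bv(\theta)$, and maps $\theta^\perp$ to itself by $tD\bv+Dw$. Its Jacobian is therefore a polynomial in $t$:
$$J(t,\theta)=(\theta\cdot\bv(\theta))\det\big(tD\bv(\theta)+Dw(\theta)\big)=\sum_{k=1}^dJ_k(\theta)\,t^{k-1}.$$
The leading coefficient $J_d=h_K\det D\bv$ is positive, because $0$ is interior to $K$. With $d\theta$ the surface measure, we define
\begin{equation}\label{e:rk}
r_k:=\frac1{(2\pi)^d}\int_{\Sph}a(\theta)J_k(\theta)\,d\theta\quad\text{if }\beta_0\in\Z^d,\qquad r_k:=0\quad\text{otherwise}.
\end{equation}

\subsection{Dilation}
Let $I:=(\frac12,2)$ and
$$\Psi(\eps,u,\theta):=\big(\eps,\ u\bv(\theta)+\eps w(\theta)\big),\qquad\text{so that}\quad\Psi(\eps,\eps t,\theta)=\big(\eps,\ \eps\Phi(t,\theta)\big).$$

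\begin{lemm}\label{l:diffeo}
For $\eps_0>0$ small enough, $\Psi$ is a diffeomorphism from $(-2\eps_0,2\eps_0)\times I\times\Sph$ onto an open set $\Omega\subset\R\times\R^d$. In particular, for $T\geq1/\eps_0$, the map $\Phi$ is a diffeomorphism from $(T/2,2T)\times\Sph$ onto an open subset of $\R^d$.
\end{lemm}

\begin{proof}
On the compact set $Q:=\{0\}\times\overline I\times\Sph$, the map $\Psi$ is injective, since each ray from the origin meets $\partial K$ once. Its Jacobian there is $u^{d-1}J_d(\theta)\neq0$, so it is a local diffeomorphism near $Q$. Suppose it were injective on no neighborhood of $Q$. There would then be points $q_n\neq q_n'$ approaching $Q$ with $\Psi(q_n)=\Psi(q'_n)$. Along a subsequence, both sequences would converge to the same point of $Q$, contradicting local injectivity. For the last assertion, take $\eps=1/T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:finite}]
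For $T\geq1/\eps_0$, the map $\Phi$ sends the orthogeodesics with length in $(T/2,2T)$ injectively to lattice points in a ball of radius $\cO(T)$. There are thus $\cO(T^d)$ of them. Take $T_0=1/\eps_0$ and sum over dyadic scales.
\end{proof}

With $T_0$ now fixed, we decrease $\eps_0$ so that $t>1/(2\eps_0)$ implies both $t>T_0$ and $J(t,\cdot)>0$.

\section{Asymptotics of smoothed counting functions}\label{s:count}

For $\phi\in\cC_c^\infty(I)$ and $\eps>0$, set
$$\Theta_\phi(\eps):=\sum_\gamma e^{i\int_\gamma\beta}\,\phi(\eps\ell(\gamma)),\qquad\widetilde\phi(s):=\int_0^\infty\phi(u)u^{s-1}du.$$
We use Poisson's formula only for $g\in\cC_c^\infty(\R^d)$, in the form
\begin{equation}\label{e:poisson}
\sum_{m\in2\pi\Z^d}e^{i\beta_0\cdot m}g(m)=\frac1{(2\pi)^d}\sum_{\eta\in\beta_0+\Z^d}\int_{\R^d}e^{i\eta\cdot x}g(x)\,dx.
\end{equation}

\begin{prop}\label{p:count}
For every $N$, as $\eps\to0^+$,
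$$\boxed{\Theta_\phi(\eps)=\sum_{k=1}^dr_k\,\widetilde\phi(k)\,\eps^{-k}+\cO(\eps^N).}$$
\end{prop}

\begin{proof}
For $|\eps|<2\eps_0$ and $y\in\R^d$, define
$$G_\eps(y):=\begin{cases}\phi(u)a(\theta)&\text{if }(\eps,y)=\Psi(\eps,u,\theta)\text{ with }u\in I,\\ 0&\text{if }(\eps,y)\notin\Omega.\end{cases}$$
By Lemma~\ref{l:diffeo} and the compactness of $\supp\phi\times\Sph$, this is a smooth function of $(\eps,y)$. The functions $G_\eps$, $0\leq\eps\leq\eps_0$, are therefore supported in a fixed ball, with derivatives bounded uniformly in $\eps$. Integration by parts gives, for every $N$,
\begin{equation}\label{e:decay}
\Big|\int_{\R^d}e^{i\xi\cdot y}G_\eps(y)\,dy\Big|\leq C_N|\xi|^{-N},\qquad \xi\neq0,\quad 0\leq\eps\leq\eps_0.
\end{equation}

Let $0<\eps\leq\eps_0$. If $x=\Phi(t,\theta)$ with $\eps t\in I$, then this pair $(t,\theta)$ is unique and $G_\eps(\eps x)=\phi(\eps t)a(\theta)$. If there is no such pair, then $G_\eps(\eps x)=0$. So~\eqref{e:weight} and~\eqref{e:poisson} give
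$$\Theta_\phi(\eps)=\sum_{m\in2\pi\Z^d}e^{i\beta_0\cdot m}G_\eps(\eps m)=\frac1{(2\pi\eps)^d}\sum_{\eta\in\beta_0+\Z^d}\int_{\R^d}e^{i\eta\cdot y/\eps}G_\eps(y)\,dy.$$
By~\eqref{e:decay}, the terms with $\eta\neq0$ add up to $\cO(\eps^{N-d})$ for every $N>d$. The term $\eta=0$ is present exactly when $\beta_0\in\Z^d$. The change of variables $y=\eps\Phi(t,\theta)$ shows that it equals
\[\frac1{(2\pi)^d}\int_0^\infty\int_{\Sph}\phi(\eps t)a(\theta)J(t,\theta)\,d\theta\,dt=\sum_{k=1}^dr_k\,\widetilde\phi(k)\,\eps^{-k}.\qedhere\]
\end{proof}

\section{Mellin transform and proof of Theorem~\ref{t:main}}\label{s:mellin}

The function $\Theta_\phi$ is continuous on $(0,\infty)$ and vanishes for $\eps\geq2/T_0$. For $\Re(s)>d$, termwise integration is justified by Lemma~\ref{l:finite} and yields
\begin{align*}
\widetilde\phi(s)\zeta_\beta(s)&=\int_0^\infty\Theta_\phi(\eps)\,\eps^{s-1}d\eps\\
&=\sum_{k=1}^d\frac{r_k\widetilde\phi(k)}{s-k}+\int_0^\infty\Big(\Theta_\phi(\eps)-\mathbf 1_{(0,1]}(\eps)\sum_{k=1}^dr_k\widetilde\phi(k)\eps^{-k}\Big)\eps^{s-1}d\eps.
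\end{align*}
The last integral is entire by Proposition~\ref{p:count}. The functions $\widetilde\phi(s)$ and $(\widetilde\phi(s)-\widetilde\phi(k))/(s-k)$ are entire as well. Hence
$$\widetilde\phi(s)\Big(\zeta_\beta(s)-\sum_{k=1}^d\frac{r_k}{s-k}\Big)$$
extends to an entire function.

Given $R>0$, choose $\phi\geq0$, not identically zero, and supported where $|\log u|<1/R$. For $|\Im(s)|<R$, we have $\Re(u^{s-1})>0$ on $\supp\phi$, so $\widetilde\phi(s)\neq0$. Thus $\zeta_\beta(s)-\sum_kr_k/(s-k)$ continues holomorphically to the strip $|\Im(s)|<R$. These continuations agree by the identity theorem, and $R$ is arbitrary. This proves Theorem~\ref{t:main}.\qed

\section{Residues as volumes and proof of Theorem~\ref{t:residues}}\label{s:residues}

Let $\beta=0$ and $(\sigma_1,\sigma_2)=(+,-)$, and put $C_t:=K_1-K_2+tK$. Then $a=1$, and
$$\Phi(t,\theta)=x_{K_1}(\theta)-x_{K_2}(-\theta)+tx_K(\theta)$$
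is the unique maximizer of $x\mapsto\theta\cdot x$ on $C_t$. The boundary points of a convex body are the maximizers of nonzero linear forms, so $\Phi(\{t\}\times\Sph)=\partial C_t$ for $t>0$. Since $h_{C_t}=h_{C_0}+th_K$, we also have
$$C_t=\{\mathsf t\leq t\},\qquad\partial C_t=\{\mathsf t=t\},\qquad\text{where}\quad\mathsf t(x):=\max_{\theta\in\Sph}\frac{\theta\cdot x-h_{C_0}(\theta)}{h_K(\theta)}.$$
Therefore $\Phi$ maps $(T,T']\times\Sph$ onto $C_{T'}\setminus C_T$. For $1/\eps_0\leq T<T'<2T$, Lemma~\ref{l:diffeo} allows us to change variables:
$$\Vol(C_{T'})-\Vol(C_T)=\int_T^{T'}\!\!\int_{\Sph}J(t,\theta)\,d\theta\,dt=(2\pi)^d\sum_{k=1}^d\frac{r_k}k\big((T')^k-T^k\big).$$
Comparing the powers of $T'$ with~\eqref{e:minkowski} gives $r_k=(2\pi)^{-d}kA_k$.\qed

\section{Laplace transform and proofs of Theorem~\ref{t:laplace} and Corollary~\ref{c:poisson}}\label{s:laplace}

As in \cite[\S8]{DLR}, we first discard the high frequencies and then apply stationary phase to the finitely many that remain. For $\eta\in\beta_0+\Z^d$, put
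$$\rho_\eta(t):=\frac1{(2\pi)^d}\int_{\Sph}e^{i\eta\cdot\Phi(t,\theta)}a(\theta)J(t,\theta)\,d\theta.$$
Fix $\phi_0\in\cC_c^\infty(I)$ with $\widetilde\phi_0(0)=1$, and let $\chi(t):=\int_0^{\eps_0}\phi_0(\eps t)\,\frac{d\eps}\eps$. This smooth function vanishes for $t\leq1/(2\eps_0)$ and equals $1$ for $t\geq2/\eps_0$.

\subsection{Reduction to finitely many frequencies}

\begin{prop}\label{p:finite}
There is $M>0$ such that, for all $R>0$ and $q\in\R$, the function
$$E_q(s):=\sum_\gamma e^{i\int_\gamma\beta}\ell(\gamma)^qe^{-s\ell(\gamma)}-\sum_{\substack{\eta\in\beta_0+\Z^d\\|\eta|\leq2MR}}\int_0^\infty\chi(t)\,t^q\rho_\eta(t)e^{-st}dt$$
extends smoothly from $D_R:=\{\Re(s)>0,\ |s|<R\}$ to its closure.
\end{prop}

\begin{proof}
Let $U_\eps(y)$ be the $u$-component of $\Psi^{-1}(\eps,y)$. Let $M>0$ bound $|\nabla_yU_\eps|$ on the compact set $\Psi([0,\eps_0]\times\supp\phi_0\times\Sph)$. Take $\phi(u):=u^q\phi_0(u)$ and the corresponding $G_\eps$ from Section~\ref{s:count}. For $0<\eps\leq\eps_0$, formula~\eqref{e:poisson} gives
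\begin{equation}\label{e:poisson2}
\sum_\gamma e^{i\int_\gamma\beta}\phi(\eps\ell(\gamma))e^{-s\ell(\gamma)}=\sum_{\eta\in\beta_0+\Z^d}S_\eta(\eps,s),
\end{equation}
where
$$S_\eta(\eps,s):=\frac1{(2\pi\eps)^d}\int_{\R^d}e^{(i\eta\cdot y-sU_\eps(y))/\eps}G_\eps(y)\,dy=\int_0^\infty\phi(\eps t)\rho_\eta(t)e^{-st}dt.$$

Let $s\in D_R$ and $|\eta|>2MR$, and let $\partial$ be the derivative in the direction $\eta/|\eta|$. The exponential in the first integral has modulus at most $1$. It is fixed by the operator
$$\frac\eps{|\eta|}\,B(y)\,\partial,\qquad B:=\Big(i-\frac s{|\eta|}\,\partial U_\eps\Big)^{-1}.$$
On $\supp G_\eps$ we have $|B|\leq2$, so each derivative of $B$ is bounded there uniformly in $\eps,s,\eta$. After $N$ integrations by parts we get $|S_\eta|\leq C_N\eps^{N-d}|\eta|^{-N}$. The terms with $|\eta|>2MR$ in~\eqref{e:poisson2} thus add up to $\cO(\eps^{N-d})$ for every $N>d$, uniformly on $D_R$.

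Now integrate~\eqref{e:poisson2} against $\eps^{-q-1}d\eps$ over $(0,\eps_0)$. This turns $\phi(\eps t)$ into $t^q\chi(t)$; Fubini's theorem applies because $\Re(s)>0$. Since $\chi(\ell(\gamma))=1$ for all but finitely many $\gamma$ in the sum, $E_q$ is bounded on $D_R$. Finally $E_q'=-E_{q+1}$, so every derivative of $E_q$ is bounded on the convex set $D_R$. Each derivative is then Lipschitz and extends continuously to the closure.
\end{proof}

\subsection{Continuation of Poincar\'e series}
We use the stationary phase theorem \cite[Th.~7.7.1 and~7.7.5]{Hor} in the following form. Let $\psi,b\in\cC^\infty(\Sph)$, where $\psi$ is real with only nondegenerate critical points. As $t\to+\infty$, the integral $\int e^{it\psi}b\,d\theta$ has an asymptotic expansion to which a critical point $\theta$, with Hessian $H$, contributes
$$\Big(\frac{2\pi}t\Big)^{\frac{d-1}2}\frac{e^{it\psi(\theta)+\frac{i\pi}4\operatorname{sgn}H}}{|\det H|^{1/2}}\big(b(\theta)+b_1t^{-1}+b_2t^{-2}+\cdots\big).$$

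\begin{proof}[Proof of Theorem~\ref{t:laplace}]
Fix $\eta\neq0$. The gradient of $\psi:=\eta\cdot\bv$ at $\theta$ is $D\bv(\theta)\big(\eta-(\eta\cdot\theta)\theta\big)$. So the critical points are $\theta_\pm=\pm\eta/|\eta|$, with critical values $\lambda_\pm(\eta)$ and Hessians $\mp|\eta|D\bv(\theta_\pm)$. Applying stationary phase to the amplitudes $e^{i\eta\cdot w}aJ_k$, we obtain
\begin{equation}\label{e:stationary}
\rho_\eta(t)=\sum_\pm e^{it\lambda_\pm(\eta)}\sum_{j=0}^{N-1}b^\pm_{\eta,j}\,t^{\frac{d-1}2-j}+\cO\big(t^{\frac{d-1}2-N}\big),
\end{equation}
with
\begin{equation}\label{e:leading}
b^\pm_{\eta,0}=\frac{e^{\mp\frac{i\pi}4(d-1)}}{(2\pi)^{\frac{d+1}2}|\eta|^{\frac{d-1}2}}\Big(e^{i\eta\cdot w}\,a\,h_K\sqrt{\det D\bv}\Big)(\theta_\pm).
\end{equation}
No uniformity in $\eta$ is required. If $\beta_0\in\Z^d$, there is also the term $\rho_0(t)=\sum_kr_kt^{k-1}$.

Next, let $\mathcal L_\nu(z):=\int_0^\infty\chi(t)t^{\nu-1}e^{-zt}dt$ for $\Re(z)>0$. The difference $\mathcal L_\nu-\mathsf F_\nu$ extends to an entire function. For $\nu>0$, this follows from Euler's integral for $\Gamma$. The property passes from $\nu+1$ to $\nu$, because $\mathcal L_\nu'=-\mathcal L_{\nu+1}$ and $\mathsf F_\nu'+\mathsf F_{\nu+1}$ is a polynomial.

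Insert~\eqref{e:stationary} in Proposition~\ref{p:finite} with $q=0$. Up to entire functions, the explicit terms contribute $b^\pm_{\eta,j}\mathsf F_{\frac{d+1}2-j}(s-i\lambda_\pm(\eta))$, and $\rho_0$ contributes $\sum_k(k-1)!\,r_ks^{-k}$. The remainders contribute $\cC^n$ functions on $\{\Re(s)\geq0\}$ when $N>n+\frac{d+1}2$. Each $\mathsf F_\nu$ is smooth on $\{\Re(z)\geq0\}\setminus\{0\}$, and $n$ and $R$ are arbitrary. The theorem follows, with
\begin{equation}\label{e:c}
c_{\lambda,j}=\sum_{(\eta,\pm):\ \lambda_\pm(\eta)=\lambda}b^\pm_{\eta,j},
\end{equation}
where $\eta$ ranges over the nonzero elements of $\beta_0+\Z^d$.
\end{proof}

\subsection{Summation formulas}

\begin{proof}[Proof of Corollary~\ref{c:poisson}]
By Lemma~\ref{l:finite}, the Fourier transform in (1) is the limit in $\mathcal S'(\R)$ of $\cZ_\beta(\alpha+i\tau)$ as $\alpha\to0^+$. So (1) follows from Theorem~\ref{t:laplace}.

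For (2), let $Z(s):=\sum_\gamma e^{i\int_\gamma\beta}\ell(\gamma)^{-\frac{d-1}2}e^{-s\ell(\gamma)}$, and let $Z^*$ be the same series for $\cP_{K_2,K_1}$ and $-\beta$. Then
$$\widehat\mu(\tau)=\lim_{\alpha\to0^+}\Big(Z(\alpha+i\tau)+(-i)^{d-1}Z^*(\alpha-i\tau)\Big).$$
The preceding proof, with $q=-\frac{d-1}2$, shows that $Z$ is smooth up to the imaginary axis away from $i\Lambda_\beta$, and that near $i\lambda$
$$Z(s)=\frac{c_{\lambda,0}}{s-i\lambda}-c_{\lambda,1}\log(s-i\lambda)+\text{a continuous function}.$$
The same holds for $Z^*$ with coefficients $c^*_{\lambda,j}$, and here $\Lambda_{-\beta}=\Lambda_\beta=-\Lambda_\beta$.

Passing from $Z$ to $Z^*$ replaces $(\beta_0,w,a)$ by $(-\beta_0,-w,a)$. Changing $\eta$ to $-\eta$ in~\eqref{e:leading} therefore gives $c^*_{-\lambda,0}=(\pm i)^{d-1}c_{\lambda,0}$ for $\pm\lambda>0$. The boundary values of the logarithms lie in every $L^p_{\rm loc}$ with $p<\infty$. Modulo such functions, $\widehat\mu$ is thus equal near $\lambda$ to
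$$c_{\lambda,0}\lim_{\alpha\to0^+}\Big(\frac1{\alpha+i(\tau-\lambda)}+\frac{(\operatorname{sgn}\lambda)^{d-1}}{\alpha-i(\tau-\lambda)}\Big).$$
The limit is $2\pi\delta_\lambda$ if $(\operatorname{sgn}\lambda)^{d-1}=1$, and $-2i\operatorname{p.v.}\frac1{\tau-\lambda}$ otherwise.
\end{proof}

\begin{thebibliography}{DGLR25}

\bibitem[DGLR25]{DGLR} N.~V. Dang, Y.~Guedes Bonthonneau, M.~L\'eautaud and G.~Rivi\`ere, \emph{Poincar\'e series for analytic convex bodies}, arXiv:2509.11652.

\bibitem[DLR22]{DLR} N.~V. Dang, M.~L\'eautaud and G.~Rivi\`ere, \emph{Length orthospectrum of convex bodies on flat tori}, arXiv:2207.05410. Statements and numbering refer to the arXiv version.

\bibitem[DLR23]{DLRnote} N.~V. Dang, M.~L\'eautaud and G.~Rivi\`ere, \emph{Length orthospectrum and the correlation function on flat tori}, arXiv:2302.04512.

\bibitem[Eps03]{Eps} P.~Epstein, \emph{Zur Theorie allgemeiner Zetafunctionen}, Math. Ann. \textbf{56} (1903), 615--644.

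\bibitem[GSW06]{GSW} V.~Guillemin, S.~Sternberg and J.~Weitsman, \emph{The Ehrhart function for symbols}, arXiv:math/0601714.

\bibitem[H\"or90]{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[Nor12]{Nor} M.~V. Nori, \emph{Summation and the Poisson formula}, arXiv:1204.3533.

\bibitem[Pay07]{Pay} S.~Paycha, \emph{Discrete sums of classical symbols on $\Z^d$ and zeta functions associated with Laplacians on tori}, arXiv:0708.0531.

\bibitem[Sch14]{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Tit86]{Tit} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
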